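# A SHORT PROOF THAT AUTOMORPHISMS OF $\operatorname{End}K[x_1,\ldots,x_n]$ ARE SEMI-INNER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short elementary proof of the theorem of Belov-Kanel and Lipyanski that every automorphism of the semigroup $\operatorname{End}K[x_1,\ldots,x_n]$ is semi-inner. It applies to every field $K$ if $n\ge2$, and to every infinite field if $n=1$. The corresponding theorem for the category of free commutative algebras follows in a few lines.

By a separate argument we show that the statement is false when $n=1$ and $K$ is finite. Thus the short proof covers every case in which the theorem holds.

## 1. INTRODUCTION

Let $K$ be a field, let $A=K[x_1,\ldots,x_n]$ with $n\ge1$, and let $\operatorname{End}A$ be the semigroup of $K$-algebra endomorphisms of $A$. Answering questions of B. Plotkin, Belov-Kanel and Lipyanski [3] described the automorphisms of this semigroup and of the category of finitely generated free commutative algebras. We give a simpler proof of their results.

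Specifically, suppose that $n\ge2$ or that $K$ is infinite. We show that every $\Phi\in\operatorname{Aut}\operatorname{End}A$ has the form $\Phi(g)=sgs^{-1}$, where $s$ is a ring automorphism of $A$ with $s(K)=K$ (Theorem 3.3). The statement in [3] does not exclude the remaining case, $n=1$ with $K$ finite, but that case has to be excluded (Theorem 5.5).

The question comes from universal algebraic geometry, where automorphisms of categories of free algebras govern when two algebras have the same geometry [11]. Berzins treated one variable over an infinite field [4], then several variables over algebraically closed and over infinite fields [5, 6]. Zhitomirski [16] gave a general scheme in two steps: show that $\Phi$ is conjugation by a bijection, and then identify the operations that this bijection produces (see also [12]). Andrist and Kraft [1] recover an affine variety containing a line, over an algebraically closed field, from its endomorphisms. A later paper on the same subject is [14], whose text we have not been able to consult.

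We also follow the two-step scheme. In [3] the first step rests on a characterization of endomorphisms of every rank, on representations of Kronecker semigroups, and on a theory of bases of $\operatorname{End}A$. The second step is quoted from earlier papers. Our simplification is that it suffices to follow *one* idempotent $e$, with image $K[x_1]$. Applying $\Phi^{-1}$ and then $\Phi$ embeds the image of $\Phi(e)$ in $K[x_1]$. That image is therefore a polynomial algebra in one variable, and its generator gives the bijection at once. The second step is a comparison of degrees.

Several ingredients are known, and we reprove them. Reading kernels from the semigroup is an idea of [3]. Lemma 2.2 is a special case of a theorem of Costa [7, Theorem 3.5]. The normalizations in Proposition 3.2 appear in [5, 16], and its use of derived operations follows [12, 16]. To our knowledge, the argument for Proposition 2.3 and the counterexample in Section 5 are new.

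The whole proof of the main theorem is in Sections 2 and 3.1. It uses nothing deeper than unique factorization in $A$. Section 5 does use deep results, but it serves only to show that the theorem cannot be extended, and nothing else depends on it.

## 2. ON THE ENDOMORPHISM SEMIGROUP OF A POLYNOMIAL ALGEBRA

**2.1. Kernels and retracts.** Write $x=x_1$. For $a\in A$, let $[a]$ be the endomorphism sending every $x_i$ to $a$, and put $e=[x]$. Then $e$ is an idempotent with image $K[x]$, and $g[a]=[g(a)]$ for all $g\in\operatorname{End}A$. If $a\notin K$, then $a$ is transcendental over $K$, so $\ker[a]=\ker e$.

**Lemma 2.1.** *Automorphisms of $\operatorname{End}A$ preserve the property $g(A)=K$ and the relation $\ker g=\ker h$.*

*Proof.* Both can be stated in terms of the semigroup. First, $g(A)=K$ if and only if $\alpha g=g$ for all $\alpha\in\operatorname{End}A$; for sufficiency take $\alpha=[0]$. Second, $\ker g=\ker h$ if and only if
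$$g\alpha=g\beta\iff h\alpha=h\beta\qquad\text{for all }\alpha,\beta\in\operatorname{End}A;$$
for sufficiency take $\alpha=[a]$ and $\beta=[0]$. $\square$

**Lemma 2.2.** *Let $f\in\operatorname{End}A$ be an idempotent whose image $B$ has transcendence degree $1$ over $K$. Then $B=K[u]$ for some $u\notin K$.*

*Proof.* Let $\mathfrak m$ be the ideal of $B$ consisting of its elements with zero constant term. Choose a nonzero $u\in\mathfrak m$ of least total degree, and factor it into primes of $A$ as $u=\pi_1\cdots\pi_r$. Then $u=f(\pi_1)\cdots f(\pi_r)$, so $f(\pi)\in\mathfrak m$ for some $\pi=\pi_i$. By minimality, $f(\pi)$ is a scalar multiple of $u$.

If $b=\pi a$ lies in $B$, then $b=f(\pi)f(a)\in uB$. Hence $uB=\pi A\cap B$ is a prime ideal of $B$. Every $b\in B$ satisfies a nontrivial polynomial relation $H(u,b)=0$, and after cancelling a power of $u$ we have $H(0,T)\ne0$. So the domain $B/uB$ is algebraic over $K$, and is a field. Therefore $\mathfrak m=uB$.

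Each $b\in B$ is thus a constant plus $ub'$ with $b'\in B$. Induction on the degree gives $b\in K[u]$. $\square$

**2.2. Construction of the conjugating bijection.**

**Proposition 2.3.** *For every $\Phi\in\operatorname{Aut}\operatorname{End}A$ there is a bijection $s:A\to A$ such that $\Phi(g)=sgs^{-1}$ for all $g\in\operatorname{End}A$.*

*Proof.* By Lemma 2.1, the image of the idempotent $\Phi^{-1}(e)$ contains some $a\notin K$. Then
$$\Phi^{-1}(e)\,[a]=[a],\qquad\ker[a]=\ker e.$$
Put $f=\Phi(e)$ and $h=\Phi([a])$. Applying $\Phi$ gives $eh=h$ and $\ker h=\ker f$. Consequently
$$f(A)\cong h(A)\subseteq K[x].$$
Also $f(A)\ne K$ by Lemma 2.1. So $f(A)=K[u]$ with $u\notin K$, by Lemma 2.2.

For $g,g'\in\operatorname{End}A$ we now have
$$g(x)=g'(x)\iff ge=g'e\iff\Phi(g)f=\Phi(g')f\iff\Phi(g)(u)=\Phi(g')(u).$$
Hence the rule $s(g(x))=\Phi(g)(u)$ defines an injection $s:A\to A$. It is surjective, because $f$ followed by a substitution for $u$ sends $u$ to any prescribed element of $A$. Finally,
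$$s(gg'(x))=\Phi(g)\Phi(g')(u)=\Phi(g)\,s(g'(x)),$$
so $sg=\Phi(g)s$. $\square$

## 3. AUTOMORPHISMS OF THE SEMIGROUP $\operatorname{End}A$

**3.1. The main theorem.**

**Definition 3.1.** A ring homomorphism of $K$-algebras is *semi-linear* if it maps $K$ onto $K$. An automorphism of $\operatorname{End}A$ is *semi-inner* if it is conjugation by a semi-linear automorphism of $A$.

**Proposition 3.2.** *Suppose that $n\ge2$ or that $K$ is infinite. If $\Phi\in\operatorname{Aut}\operatorname{End}A$ is conjugation by a bijection $s$, then $\Phi$ is semi-inner.*

*Proof.* The elements fixed by all endomorphisms are the constants, so $s(K)=K$. The maps $a\mapsto\alpha a+\beta$ with $\alpha\in K^*$, $\beta\in K$ commute with all endomorphisms. Composing $s$ with one of them, we may assume that $s(0)=0$ and $s(1)=1$.

An endomorphism can be prescribed arbitrarily, and uniquely, on $x_1,\ldots,x_n$. Conjugating by $s$, we see that the same holds for $s(x_1),\ldots,s(x_n)$. So the endomorphisms given by $x_i\mapsto s(x_i)$ and by $s(x_i)\mapsto x_i$ are mutually inverse. Composing $s$ with the latter changes $\Phi$ by an inner automorphism, so we may also assume that $s(x_i)=x_i$ for all $i$.

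Now if $g(x_i)=a_i$, then $\Phi(g)(x_i)=s(a_i)$. The equality $sg=\Phi(g)s$ therefore reads
$$s\bigl(w(a_1,\ldots,a_n)\bigr)=s(w)\bigl(s(a_1),\ldots,s(a_n)\bigr)\qquad(w,a_i\in A).\tag{3.1}$$
It remains to show that $s$ is a ring homomorphism.

*The case $n\ge2$.* Write $y=x_2$. Substituting $(a,b,0,\ldots,0)$ in (3.1), with $w=x+y$ and with $w=xy$, gives polynomials $P,Q\in K[x,y]$ such that
$$s(a+b)=P(s(a),s(b)),\qquad s(ab)=Q(s(a),s(b)).$$
Thus $P$ and $Q$ are the addition and multiplication of a commutative ring structure on the set $A$, with zero $0$ and unit $1$.

Let $R$ be $P$ or $Q$, and let $m\ge1$ be its degree in $x$. In the identity
$$R(R(x,y),y)=R(x,R(y,y))$$
the left side has degree $m^2$ in $x$, and the right side has degree at most $m$. So $m=1$, and commutativity gives $R=\alpha+\beta(x+y)+\gamma xy$.

The identities $Q(x,0)=0$ and $Q(x,1)=x$ now give $Q=xy$. The identity $P(x,0)=x$ gives $P=x+y+\gamma xy$. By distributivity, $P(x,x)=Q(x,P(1,1))$ is linear in $x$, so $\gamma=0$. Hence $s$ preserves sums and products.

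*The case $n=1$, $K$ infinite.* By (3.1), $s$ is an automorphism of the monoid $(K[x],\circ)$, so it permutes the polynomials of degree one. Put $\delta=s|_K$, so that $s(w)(\delta(c))=\delta(w(c))$ for $c\in K$.

For $\alpha\ne0$, evaluation at $0$ and $1$ gives $s(\alpha x)=\delta(\alpha)x$. For $\beta\ne0$, the polynomial $s(x+\beta)$ has no fixed point in $K$. It is therefore a translation, namely $x+\delta(\beta)$. It follows that $\delta$ is multiplicative and additive. The polynomial obtained by applying $\delta$ to the coefficients of $w$ agrees with $s(w)$ on the infinite field $K$, so it equals $s(w)$. $\square$

Propositions 2.3 and 3.2 together give the main result.

**Theorem 3.3.** *If $n\ge2$ or $K$ is infinite, then every automorphism of $\operatorname{End}K[x_1,\ldots,x_n]$ is semi-inner.*

**3.2. Semi-linear endomorphisms.** Let $\operatorname{SEnd}A$ be the semigroup of semi-linear endomorphisms of $A$.

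**Corollary 3.4.** *Under the same hypothesis, every automorphism $\Phi$ of $\operatorname{SEnd}A$ is conjugation by a semi-linear automorphism of $A$.*

*Proof.* An element $g$ lies in $\operatorname{End}A$ if and only if $gh=h$ for some $h\in\operatorname{SEnd}A$. (Take $h=[0]$ in one direction, and restrict to $K$ in the other.) So $\Phi$ preserves $\operatorname{End}A$, and by Theorem 3.3 we may assume that it fixes $\operatorname{End}A$ pointwise.

Let $\tau$ be a semi-linear automorphism. It normalizes $\operatorname{End}A$, so $\rho=\tau^{-1}\Phi(\tau)$ commutes with $\operatorname{End}A$. As in [5], it follows that $\rho(a)=[a](\rho(x))=r(a)$ for a fixed polynomial $r$ in one variable. Since $\rho$ is bijective and fixes $0$ and $1$, we get $r=x$. Thus $\Phi(\tau)=\tau$. Every element of $\operatorname{SEnd}A$ is a product $g\tau$ with $g\in\operatorname{End}A$, so $\Phi$ is the identity. $\square$

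## 4. AUTOMORPHISMS OF THE CATEGORY $\mathcal{CA}^\circ$

Let $\mathcal{CA}^\circ$ be the category of the $K$-algebras $K[X]$, where $X$ runs over the finite subsets of a fixed infinite set. An automorphism $\Phi$ of $\mathcal{CA}^\circ$ is *semi-inner* if there are semi-linear isomorphisms $s_D:D\to\Phi(D)$, all agreeing on $K$, such that $\Phi(\nu)s_D=s_{D'}\nu$ for every morphism $\nu:D\to D'$.

**Theorem 4.1.** *Over any field, every automorphism $\Phi$ of $\mathcal{CA}^\circ$ is semi-inner.*

*Proof.* The algebra $K[X]$ is a retract of $K[Y]$ exactly when $|X|\le|Y|$. So $\Phi$ preserves the number of variables. Take $A=K[x,y]$. By Theorem 3.3 there is a semi-linear isomorphism $s:A\to\Phi(A)$ with $\Phi(g)s=sg$ for $g\in\operatorname{End}A$. In particular, $\Phi(e)$ has image $K[s(x)]$.

Exactly as in Proposition 2.3, the rule
$$s_D(g(x))=\Phi(g)(s(x)),\qquad g:A\to D,$$
defines bijections $s_D:D\to\Phi(D)$ with $\Phi(\nu)s_D=s_{D'}\nu$. Moreover $s_A=s$, so $s_Dg=\Phi(g)s$ for every $g:A\to D$. Any two elements of $D$ lie in the image of some such $g$. Hence $s_D$ is a ring isomorphism that agrees with $s$ on $K$. $\square$

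## 5. ONE VARIABLE OVER A FINITE FIELD

Let $K$ be finite of characteristic $p$, with algebraic closure $F$. The semigroup $\operatorname{End}K[x]$ is anti-isomorphic to $(K[x],\circ)$, and its semi-inner automorphisms preserve degrees. We construct an automorphism that interchanges two polynomials of different degrees.

We use standard Galois theory of function fields, elementary finite group theory, and the following three results.

* **Jordan** (see [8, §3.3]). A primitive group of degree greater than $8$ that has a nonidentity element moving at most four points contains the alternating group.
* **Zannier** ([15]; also stated in [2, §5]). Let $q_1\circ r_1=q_2\circ r_2$ in $F[x]$ have nonzero derivative, where $\deg q_1=\deg r_2$ and $\deg q_2=\deg r_1$ are coprime and greater than $1$. Then, up to composition on both sides with polynomials of degree one, each of the four polynomials is a Dickson polynomial or has the form $x^ig(x)^j$ or $x^ig(x^j)$, with $j\ge2$ prime to $p$.
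* **Li and Xia** (read off from [10, Theorem 1.1] and the lists it refers to; this depends on the classification of finite simple groups). Let $G=IU$ be almost simple, with $I$ solvable and $U$ core-free. If $U$ has a composition factor $\operatorname{Alt}(j)$ with $j\ge32$, then the socle of $G$ is $\operatorname{Alt}(m)$, where either $m=j+1$, or $m=j+2$ is a prime power.

**5.1. A family of polynomials.** Fix an irreducible polynomial $x^2+\beta x+\gamma\in\mathbb F_p[x]$ with $\beta\ne0$. For each prime $d\equiv1\pmod4$ with $d>\max(p,32)$, put
$$P=P_d=x^{d-2}(x^2+\beta x+\gamma).$$

**Lemma 5.1.**

1. *For each $c\in F$, the polynomial $P-c$ has at least two simple roots.*
2. *If $P\circ\theta=\lambda\circ P$ with $\theta,\lambda\in F[x]$ of degree one, then $\theta=\lambda=x$.*
3. *The monodromy group of $P$ over $F$ contains $\operatorname{Alt}(d)$.*

*Proof.* We have $P'=x^{d-3}\bigl(dx^2+(d-1)\beta x+(d-2)\gamma\bigr)$. So for $c\ne0$, the multiple roots of $P-c$ have total multiplicity at most $4$. The polynomial $P$ itself has two simple roots, and (1) follows.

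The point $0$ is the only one with ramification index greater than $3$. So in (2) we have $\theta=\zeta x$. The coefficients of $x^d$ and $x^{d-1}$ then give $\zeta=1$.

The quadratic factor of $P'$ has a nonzero root, and this is not a root of $P$. Hence some inertia group is nontrivial and moves at most four points. A transitive group of prime degree is primitive, so Jordan's theorem gives (3). $\square$

**5.2. Decompositions of $a\circ P\circ b$.** Let $a,b\in F[x]$ have nonzero derivatives. Take $z$ transcendental over $F$, and put $u=b(z)$, $y=P(u)$, $t=a(y)$. Let $G$ be the Galois group of the normal closure of $F(z)/F(t)$, with stabilizers $G_z\le G_u\le G_y$.

By Lüroth's theorem, the subgroups containing $G_z$ are the stabilizers of the elements $k(z)$, where $k$ is a right composition factor of $a\circ P\circ b$. Inclusions between them correspond to polynomial compositions.

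The orbit $\Omega=Gu$ is divided into *blocks*, the root sets of the polynomials $P-y'$ with $y'\in Gy$. Let $\Delta$ be the block containing $u$. Its stabilizer is $G_y$, which induces at least $\operatorname{Alt}(\Delta)$ on it.

Fix a place above $t=\infty$, with inertia group $I$. Since polynomials are totally ramified at infinity, $G=IG_z$. The group $I$ has a normal $p$-subgroup with cyclic quotient.

**Lemma 5.2.** *Let $G_z\le U\le G$.*

1. *If $U\le G_y$ and $U$ is transitive on $\Delta$, then $U=G_y$.*
2. *If $U\cap G_y=G_u$ and $UG_y$ is a group, then $U=G_u$.*

*Proof.* Put $(U_1,U_2)=(G_u,U)$ in case (1), and $(U_1,U_2)=(U,G_y)$ in case (2). Then $V=U_1U_2$ is a group and $|V:U_1|=d$. We must show that $m=|V:U_2|$ equals $1$.

The fixed fields of $V$, $U_1$, $U_2$ and $U_1\cap U_2$ give an identity $q_1\circ r_1=q_2\circ r_2$ with $\deg q_1=\deg r_2=d$ and $\deg q_2=\deg r_1=m$. Here $P$ is $q_1$ in case (1) and $r_2$ in case (2). The last field is the compositum of the middle two, and is totally ramified of degree $dm$ over the first. Since $p\nmid d$, Abhyankar's lemma gives $dm=\operatorname{lcm}(d,m)$.

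If $m>1$, Zannier's theorem therefore applies to $P$. But Lemma 5.1(1) excludes the form $x^ig(x)^j$, and Lemma 5.1(2) excludes $x^ig(x^j)$. Lemma 5.1(3) excludes Dickson polynomials, whose monodromy groups are solvable. $\square$

For results of the following kind in characteristic zero, see [9].

**Lemma 5.3.** *The group induced by $G$ on $\Omega$ contains the direct product of the alternating groups of the blocks.*

*Proof.* We may take $z=u$, so that $G$ is faithful on $\Omega$. We use induction on $\deg a$, the case $\deg a=1$ being Lemma 5.1(3). Let $\deg a>1$.

If $G_y\le V<G$, then $V$ induces on $Vu$ the monodromy group of $a'\circ P$, for some $a'$ of smaller degree. By induction this group contains the product $M_V$ of the alternating groups of the blocks in $Vu$. The subgroup $M_V$ is minimal normal and has trivial centralizer. So it lies in every nontrivial normal subgroup of the induced group.

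Let $N$ be a minimal normal subgroup of $G$. If $N_y$ fixed $u$, then $U=NG_u$ would contradict Lemma 5.2(2). Since $N_y$ is normal in $G_y$, it induces at least $\operatorname{Alt}(\Delta)$ on $\Delta$. This holds for every choice of $N$, so $C_G(N)=1$. Thus $N=S_1\times\cdots\times S_r$ with isomorphic nonabelian simple factors.

*Case 1: $N$ is intransitive on $\Omega$.* Take $V=NG_y=NG_u<G$. The group induced by $N$ on $Nu$ is a product of simple groups and contains $M_V$. As $M_V$ has trivial centralizer, the two are equal. Hence $Nu=\Delta$, and on each block exactly one $S_i$ acts nontrivially, inducing the alternating group.

Let $S$ be the factor that acts on $\Delta$. Put $W=N_G(S)\ge G_y$ and $U=N_W(S_u)\ge G_u$. Automorphisms of $\operatorname{Alt}(d)$ preserve the conjugacy class of point stabilizers, so $W=US=UG_y$. Also $U\cap G_y=G_u$, because $u$ is the only point of $\Delta$ fixed by $S_u$. By Lemma 5.2(2), $W=G_y$.

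If $S$ acts nontrivially on a block $g\Delta$, then $gSg^{-1}=S$, so $g\Delta=\Delta$. Therefore $S=\operatorname{Alt}(\Delta)$, and its conjugates generate the required product.

*Case 2: $N$ is transitive on $\Omega$.* We show that this cannot occur.

Suppose that $r=1$. Then $G=IG_y=IG_u$ is almost simple. The subgroups $G_y$ and $G_u$ are core-free, with composition factors $\operatorname{Alt}(d)$ and $\operatorname{Alt}(d-1)$ respectively. Applying the theorem of Li and Xia to both shows that $N=\operatorname{Alt}(d+1)$ and that $d+1$ is a prime power. This contradicts $d+1\equiv2\pmod4$.

Suppose that $r>1$. Since $G=NG_u$, the group $G_u$ permutes the $S_i$ transitively. Let $R_i$ be the projection of $N_y$ to $S_i$, and put $R=R_1\times\cdots\times R_r$. Then $G_y$ normalizes $R$; put $V=RG_y$.

If $V<G$, let bars denote the action on $Vu$. Then $\bar R\ge M_V$, so $T=\operatorname{Alt}(\Delta)$ is a nonabelian simple subnormal subgroup of $\bar R$. Each normal subgroup $\bar R_i$ therefore contains or centralizes $T$, and they do not all centralize it. As $G_u$ normalizes $T$, they all contain it. This is impossible, since $\bar R_1$ and $\bar R_2$ commute.

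If $V=G$, then $N=RN_y=R$, so $N_y$ projects onto each $S_i$. By Scott's lemma [13], $N_y$ is a direct product of diagonal subgroups, one for each part of a partition of $\{1,\ldots,r\}$. The group $G_y$ permutes these transitively, and exactly one of them acts nontrivially on $\Delta$. So there is only one, and $N_y\cong S_i\cong\operatorname{Alt}(d)$.

Consequently there are $|\operatorname{Alt}(d)|^{r-1}$ blocks, and $G\le\operatorname{Aut}N$ embeds in $\operatorname{Sym}(dr)$. Choose $\ell\in\{2,3\}$ different from $p$. The $\ell$-part of $|\operatorname{Alt}(d)|$ exceeds $d^2$. Since $I$ is transitive on the blocks, its cyclic Sylow $\ell$-subgroup has order greater than $d^{2(r-1)}\ge dr$. But an element of prime power order in $\operatorname{Sym}(dr)$ has order at most $dr$, a contradiction. $\square$

**Proposition 5.4.** *Suppose that $a\circ P\circ b=h\circ k$, where $a,b,h,k\in K[x]$ have nonzero derivatives. Then $b=b'\circ k$ for some $b'\in K[x]$, or $k=a'\circ P\circ b$ for some $a'\in K[x]$.*

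*Proof.* Let $B$ be the stabilizer of $k(z)$. It suffices to prove that $B\le G_u$ or $B\ge G_y$. Indeed, this gives $b'$ or $a'$ over $F$, and by uniqueness its coefficients lie in $K$.

For $u'\in\Omega$, let $\chi(u')\in F^*$ be the residue of $u'/u$ at the chosen place. The polynomial $(P(u'x)-P(u'))/u'^d$ reduces to $x^d-1$. So $\chi$ maps each block bijectively onto a coset of the group of $d$-th roots of unity. Moreover,
$$\chi(gu')=\chi(gu)\chi(u')\qquad(g\in I).\tag{5.1}$$

In particular, $I\cap G_y$ induces a group of order at most $d$ on $\Delta$. Since $G_y=(I\cap G_y)G_z$, the groups $G_z$ and $G_u$ induce the same group on $\Delta$, and it is transitive on $\Delta\setminus\{u\}$. So $B\cap G_y$ either is transitive on $\Delta$ or fixes $u$. In the first case $B\ge G_y$ by Lemma 5.2(1).

In the second case, $X=Bu$ meets some number $j$ of blocks, each in one point. By Lemma 5.3, each of the $d^j$ transversals $X'$ of these blocks equals $gX$ for some $g\in G$. Since $G=IB$, we may take $g\in I$. Then (5.1) gives $\chi(X')=\chi(gu)\chi(X)$, with $gu\in X'$.

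Thus all the sets $\chi(X')$ have the same size, and there are at most $dj$ of them. The first fact forces the $j$ blocks to have distinct cosets, since otherwise the choice of transversal would affect the size. So the $d^j$ sets $\chi(X')$ are distinct, and $d^j\le dj$. Hence $j=1$ and $B\le G_u$. $\square$

**5.3. The counterexample.**

**Theorem 5.5.** *If $K$ is finite, then $\operatorname{End}K[x]$ has an automorphism that is not semi-inner.*

*Proof.* There are infinitely many polynomials $P_d$ and only finitely many maps $K\to K$. Choose two distinct members $P,Q$ of the family that induce the same map on $K$.

Let $\mathcal S$ be the monoid, under composition, of polynomials in $K[x]$ with nonzero derivative. An *occurrence* in $f\in\mathcal S$ is a factorization $f=a\circ R\circ b$ with $a,b\in\mathcal S$ and $R\in\{P,Q\}$. Nonconstant polynomials can be cancelled on the right. So by Proposition 5.4, every occurrence in $h\circ k$ comes from an occurrence in $h$ or in $k$.

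Hence the polynomials with no occurrence form a submonoid $\mathcal S_0$. By Lemma 5.1(2) and the primality of the degrees, the only occurrence in $R\in\{P,Q\}$ is $x\circ R\circ x$.

By induction on the degree, every $f\in\mathcal S$ can be written as
$$f=f_0\circ R_1\circ f_1\circ\cdots\circ R_m\circ f_m,\qquad f_i\in\mathcal S_0,\quad R_i\in\{P,Q\}.$$
The occurrences in $f$ are then exactly the $m$ displayed ones. Ordered by the degrees of their right factors, they determine the $R_i$ and, by cancellation, the $f_i$. So the expression is unique, and interchanging $P$ and $Q$ in it defines an automorphism $\Psi$ of $\mathcal S$.

The polynomials $\Psi(f)$ and $f$ induce the same map on $K$. Since $P,Q\in\mathbb F_p[x]$, the automorphism $\Psi$ also commutes with the map $\sigma$ that raises coefficients to the $p$-th power.

Each nonconstant polynomial is uniquely $f\circ x^{p^i}$ with $f\in\mathcal S$, and $x^p\circ f=\sigma(f)\circ x^p$. Therefore the rules
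$$\Psi(f\circ x^{p^i})=\Psi(f)\circ x^{p^i},\qquad\Psi(c)=c\quad(c\in K)$$
extend $\Psi$ to an automorphism of $(K[x],\circ)$. It sends $P$ to $Q$, so it does not preserve degrees and is not semi-inner. $\square$
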